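\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PD}{\mathit{PD}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{\textbf{A Short Proof of Distributional Equivalence\\
for Simple Cyclic Causal Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study linear Gaussian causal models given by simple mixed graphs, which may
contain directed cycles. Am\'endola, Dettling, Drton, Onori and Wu showed that
such a model has the expected dimension, and that two graphs with the same
skeleton and collider triples give models with the same closure. We give a short
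proof of the second theorem, which shows that the models themselves are equal.
One graph is turned into the other by two moves. The first adds a multiple of
one error term to another, and the second permutes and rescales error terms. We
also derive the dimension theorem directly from a first-order expansion.
\end{abstract}

\section{Introduction}

Observational data rarely single out one causal graph, and it is hard to say
what they do determine when feedback and latent confounding are both allowed.
In linear models the two phenomena are represented by mixed graphs, as reviewed
in Section~\ref{sec:background}. To search over such graphs with a penalized
likelihood, one needs the dimension of each model. To interpret the outcome, one
needs to know when two graphs define the same model.

For bow-free acyclic graphs, Nowzohour et al.~\cite{NMEB} proved that a common
skeleton and common collider triples imply equal models. Am\'endola et
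al.~\cite{ADDOW} considered all simple mixed graphs, cyclic or not. They showed
that the dimension always equals the number of parameters, and that the criterion
of \cite{NMEB} implies equality of the closures of the models. They left open
whether the models themselves can differ. Their argument for equivalence passes
to correlation matrices, copies edge labels between the graphs, compares
determinants through cycle expansions, and solves for error variances with a
Hadamard product. A trek formula then matches the covariances on an open set of
parameters, and an algebraic argument extends the conclusion beyond that set.

In this paper we prove the equivalence theorem without any of these steps, and
we obtain exact equality of the models (Theorem~\ref{thm:equivalence}). We know
of no earlier proof of this in the cyclic case. The point is that two graphs with
the same collider triples can disagree only at nodes that carry at most one
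arrowhead. At such nodes the structural equations can be rewritten by hand. To
cover both main results of \cite{ADDOW}, we also prove the dimension theorem
(Theorem~\ref{thm:dim}). There the idea is not new, and we only shorten the
argument.

Both of our moves have antecedents. Exchanging a directed edge for a bidirected
one is an instance of the classical replacement rules of Stelzl \cite{Stelzl}
and of Lee and Hershberger \cite{LH}. Reversal of cycles by permuting equations
appears, for independent errors, in \cite{LSRH,GYKZ,DGNRW}; the last of these
papers points out the difficulty caused by zero coefficients. Removing the
differences between two graphs one at a time is the method of Chickering
\cite{Chickering} and of Zhang and Spirtes \cite{ZS}. Van Ommen and Mooij
\cite{vOM} use repeated edge changes to derive the acyclic criterion up to
Zariski closure. Our contribution is to show that these two moves suffice for all
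simple mixed graphs and that no parameter value has to be excluded.

\section{Background}
\label{sec:background}

We use the notation of \cite{ADDOW}. A \emph{mixed graph} $G=(V,D,B)$ has a
finite node set $V$, a set $D$ of directed edges $i\to j$ and a set $B$ of
bidirected edges $i\bi j$, where always $i\ne j$. It is \emph{simple} if no two
nodes are joined by more than one edge. Forgetting the types and directions of
the edges gives the \emph{skeleton}. The edge $i\to j$ has a \emph{head} at $j$
only, and $i\bi j$ has a head at both ends. We record the heads at a node $i$ in
the set
\[
  H_G(i)=\{\,j\in V : j\to i\in D \text{ or } j\bi i\in B\,\}.
\]
A simple graph is determined by these sets. A \emph{collider triple} is a triple
$(j,i,k)$ with $j$ and $k$ distinct elements of $H_G(i)$, whether or not $j$ and
$k$ are adjacent. A set with at least two elements is the union of its
two-element subsets. Hence $G$ and $G'$ have the same collider triples if and
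only if, for every node $i$,
\begin{equation}
\label{eq:heads}
  H_G(i)=H_{G'}(i)
  \qquad\text{or}\qquad
  |H_G(i)|\le 1 \ \text{ and } \ |H_{G'}(i)|\le 1 .
\end{equation}

Write $\mathbb{R}^D_{\rm reg}$ for the set of real $V\times V$ matrices
$\Lambda=(\lambda_{ij})$ such that $I-\Lambda$ is invertible and $\lambda_{ij}=0$
unless $i\to j\in D$. Write $\PD(B)$ for the set of positive definite symmetric
matrices whose off-diagonal entries vanish outside $B$.

\begin{definition}
The \emph{model} $\M_G$ is the image of $\mathbb{R}^D_{\rm reg}\times\PD(B)$
under the map
\[
  \phi_G(\Lambda,\Omega)=(I-\Lambda)^{-T}\,\Omega\,(I-\Lambda)^{-1}.
\]
We call $G$ and $G'$ \emph{distributionally equivalent} if $\M_G=\M_{G'}$.
\end{definition}

Thus $\M_G$ consists of the covariance matrices of solutions to
$X=\Lambda^TX+\varepsilon$ with $\var[\varepsilon]=\Omega$. It will be convenient
to hold $X$ fixed and look for the errors. Let $X$ be a centered Gaussian vector
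with positive definite covariance matrix $\Sigma$. We say that
$(\varepsilon_i:i\in V)$ is an \emph{error system for $G$} if
\begin{enumerate}
\item[(E1)] $\varepsilon_i=X_i-\sum_{j\to i\in D}\lambda_{ji}X_j$ for all $i$,
  with some real coefficients $\lambda_{ji}$;
\item[(E2)] the variables $\varepsilon_i$ are linearly independent;
\item[(E3)] $\cov(\varepsilon_i,\varepsilon_j)=0$ whenever $i\ne j$ and
  $i\bi j\notin B$.
\end{enumerate}
The first two conditions say that $\varepsilon=(I-\Lambda)^TX$ with
$\Lambda\in\mathbb{R}^D_{\rm reg}$. The third then says that
$(I-\Lambda)^T\Sigma(I-\Lambda)\in\PD(B)$. So $\Sigma\in\M_G$ if and only if $X$
admits an error system for $G$.

\section{Expected Dimension}
\label{sec:dimension}

The model $\M_G$ is a semialgebraic set, and its dimension determines the penalty
in information criteria.

\begin{theorem}[{\cite[\S3]{ADDOW}}]
\label{thm:dim}
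Every simple mixed graph $G=(V,D,B)$ satisfies $\dim(\M_G)=|V|+|D|+|B|$.
\end{theorem}

As in \cite{ADDOW}, we work at $(\Lambda,\Omega)=(0,I)$, but we differentiate
$\phi_G$ itself and so need no preliminary reduction of the Jacobian. For acyclic
graphs the same direct computation is given in \cite{APOL}. We use the standard
fact that a semialgebraic map does not raise the dimension of a semialgebraic
set, and preserves it when injective \cite[Theorem~2.8.8]{BCR}.

\begin{proof}
The map $\phi_G$ is rational, and its domain is an open semialgebraic subset of
$\mathbb{R}^{|V|+|D|+|B|}$. For $L$ supported on $D$, and $W$ symmetric and
supported on $B$ and the diagonal,
\[
  \phi_G(tL,\,I+tW)=I+t\,(L+L^T+W)+O(t^2).
\]
Since $G$ is simple, the matrices $L$, $L^T$ and $W$ have disjoint supports. The
derivative $(L,W)\mapsto L+L^T+W$ is therefore injective. Hence $\phi_G$ is
injective on a small ball around $(0,I)$, and the cited fact gives both the upper
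and the lower bound.
\end{proof}

\section{Distributional Equivalence}
\label{sec:equivalence}

In this section we prove our main result. It implies the equality of closures
stated in \cite[\S4]{ADDOW}.

\begin{theorem}
\label{thm:equivalence}
If two simple mixed graphs $G_1$ and $G_2$ share their skeleton and their
collider triples, then $\M_{G_1}=\M_{G_2}$.
\end{theorem}

Before giving the proof, we note a reason other than brevity to avoid treks.

\begin{example}
The argument in \cite[\S4.2]{ADDOW} uses the following formula: if
$\Sigma=\phi_G(\Lambda,\Omega)$ has unit diagonal and $\Lambda$ has spectral
radius less than $1$, then $\Sigma_{ij}$ is the sum, over simple treks between
$i$ and $j$, of the products of the edge labels. This can fail for cyclic graphs.
Take $1\to2\to3\to1$ with all coefficients $\frac12$ and $\Omega=\frac7{12}I$.
Then
$X_1=\frac87(\varepsilon_1+\frac12\varepsilon_3+\frac14\varepsilon_2)$, and
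cyclically, so that $\Sigma_{ii}=1$ and $\Sigma_{12}=\frac23$. But all labels are
positive, and the treks $1\to2$ and $1\leftarrow3\leftarrow2$ already contribute
$\frac34$.
\end{example}

\subsection{Two Lemmas}

Each of the following moves yields a simple graph with the same skeleton. Each
also preserves the collider triples, by \eqref{eq:heads}, because it changes
$H_G(i)$ only at nodes that have at most one head both before and after the move.

\begin{lemma}
\label{lem:exchange}
Let $i\to j$ be an edge of a simple mixed graph $G$ with $H_G(i)=\emptyset$, and
let $G'$ arise by replacing it with $i\bi j$. Then $\M_G=\M_{G'}$.
\end{lemma}

\begin{proof}
In an error system for either graph, $\varepsilon_i=X_i$, and $\varepsilon_i$ is
uncorrelated with $\varepsilon_k$ for all $k\notin\{i,j\}$. So replacing
$\varepsilon_j$ by $\varepsilon_j+t\varepsilon_i$ preserves (E2) and changes no
covariance between distinct errors except $\cov(\varepsilon_i,\varepsilon_j)$.
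Given a system for $G$, take $t=\lambda_{ij}$. This removes $X_i$ from
$\varepsilon_j$ and gives a system for $G'$. Given a system for $G'$, take
$t=-\cov(\varepsilon_i,\varepsilon_j)/\var[\varepsilon_i]$. This makes the two
errors uncorrelated and gives a system for $G$.
\end{proof}

\begin{lemma}
\label{lem:cycle}
Let $1\to2\to\dots\to m\to1$ be a directed cycle in a simple mixed graph $G$ such
that $|H_G(i)|=1$ for $i=1,\dots,m$, and let $G'$ arise by reversing it. Then
$\M_G=\M_{G'}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to show that each $\Sigma\in\M_G$ lies in $\M_{G'}$.
In an error system for $G$, the errors on the cycle have the form
$\varepsilon_i=X_i-a_iX_{i-1}$, with indices modulo $m$, and each of them is
uncorrelated with all other errors. If no $a_i$ is zero, replace them by
\[
  \varepsilon'_{i-1}=-\varepsilon_i/a_i=X_{i-1}-X_i/a_i,\qquad i=1,\dots,m.
\]
This only permutes and rescales these $m$ errors, so (E2) and (E3) persist, and
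we have a system for $G'$.

Suppose instead that, say, $a_1=0$. Then $\Sigma$ stays in the model when we
delete $m\to1$, which leaves no head at node $1$. Two applications of
Lemma~\ref{lem:exchange} turn $1\to2$ into $1\bi2$ and then into $1\leftarrow2$.
Now there is no head at node $2$, and we continue in the same way until the path
$1\to\dots\to m$ is reversed. The result is $G'$ without the edge $1\to m$, and
its model is contained in $\M_{G'}$.
\end{proof}

\subsection{Transforming One Graph into the Other}

It remains to see that one of the moves always brings $G_1$ closer to $G_2$.

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Write $H_1$ and $H_2$ for $H_{G_1}$ and $H_{G_2}$. We use induction on the number
$d$ of edge ends that are heads in exactly one of the two graphs. If $d=0$, then
$G_1=G_2$. Otherwise the set
\[
  S=\{\,i\in V: H_1(i)\ne H_2(i)\,\}
\]
is nonempty. By \eqref{eq:heads}, for $i\in S$ the sets $H_1(i)$ and $H_2(i)$
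have at most one element each, and so they are disjoint. The moves preserve the
skeleton, the collider triples and the model. It therefore suffices to find a
move on $G_1$ that lowers $d$.

\smallskip
\emph{Case 1: some $i\in S$ has $H_1(i)=\emptyset$.}
Then $H_2(i)=\{j\}$ for some $j$, and the edge between these nodes is $i\to j$ in
$G_1$. Lemma~\ref{lem:exchange} adds the missing head at $i$.

\smallskip
\emph{Case 2: some $i\in S$ lies on an edge $i\bi j$ of $G_1$.}
Then $H_1(i)=\{j\}$ and $j\notin H_2(i)$. Lemma~\ref{lem:exchange}, read from
$G'$ to $G$, removes the surplus head at $i$.

\smallskip
\emph{Case 3: neither of the above holds.}
Then each $i\in S$ has exactly one head in $G_1$, and it belongs to a directed
edge $j\to i$. Since $j\notin H_2(i)$, this edge is $j\leftarrow i$ in $G_2$.
Thus $i\in H_2(j)\setminus H_1(j)$, and $j\in S$ as well. Passing repeatedly from
$i$ to $j$, we stay in the finite set $S$ and so find a directed cycle of $G_1$.
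Its nodes have one head each, and all its edges are reversed in $G_2$.
Lemma~\ref{lem:cycle} reverses this cycle, which lowers $d$.
\end{proof}

\section{Conclusion}

We showed that simple mixed graphs with the same skeleton and collider triples
define exactly the same model. The proof is constructive. By \eqref{eq:heads} we
have $d\le2|V|$, so at most $2|V|$ moves lead from one graph to the other, and
the lemmas say how to update the parameters. Neither move can be dropped: only
the first changes the number of bidirected edges, and only the second applies to
a graph that consists of a directed cycle.

Reversing a cycle inverts its coefficients. This is allowed in the models of
\cite{ADDOW}, where $I-\Lambda$ need only be invertible, but our argument does
not address models with a bound on the spectral radius of $\Lambda$. The
criterion also remains only sufficient, and we do not characterize distributional
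equivalence in general.

\end{document}
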